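# Paley type sets of non-square order: a construction in every odd dimension and new restrictions on the group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every odd prime power $q$ and every $m\ge2$ we construct at least $2^{q^m}$ Paley type sets in $\mathbb F_q^{2m+1}$. For $v=p^n$ with $n\ge5$ odd, this gives $2^{\sqrt{v/p}-O(\log^3v)}$ non-isomorphic designs or graphs. Muzychuk's bound is about $2^{v^{1/3}}$ and requires $3\mid n$. We also determine, within a factor of two, how many classes of points can be switched independently, as in the cyclotomic theorem of Chen and Feng. Finally, we prove that an abelian group of non-square order with a Paley type set has a direct factor of prime order. It is elementary abelian if its rank is at most 5, and hence if its order is at most $p^7$.

## 1. Introduction

Let $G$ be an abelian group of odd order $v$. A set $D\subseteq G\setminus\{0\}$ of size $(v-1)/2$ is a *Paley type set*, or Paley type group scheme [CF], if $|1+2\chi(D)|^2=v$ for every nontrivial character $\chi$. For $v\equiv3\pmod4$ these are the skew Hadamard difference sets. For $v\equiv1\pmod 4$ they are the Paley type partial difference sets, and then $D=-D$.

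Two such sets are *equivalent* if an automorphism of $G$ maps one to the other. The *development* of $D$ is the incidence structure on $G$ with blocks $D+x$. Equivalent sets have isomorphic developments, as do sets with isomorphic Cayley graphs.

The *sign function* $f$ of $D$ is $1$ on $D$, $0$ at $0$, and $-1$ elsewhere. Let $q$ be a power of an odd prime $p$, and let $\eta$ be the quadratic character of $\mathbb F_q$, with $\eta(0)=0$. A function on an $\mathbb F_q$-space is *homogeneous* if $f(tx)=\eta(t)f(x)$ for all $t\in\mathbb F_q$. A set is homogeneous if its sign function is. For odd $l$, the homogeneous subsets of $\mathbb F_{q^l}$ are exactly the sets $\mathbb D(X)$ of Chen and Feng.

### Previous results

**Constructions.** Chen and Feng [CF, Theorems 1.2–1.4] obtain homogeneous Paley type sets from Arasu–Dillon–Player difference sets, from cyclotomic classes, and by lifting from subfields. Other constructions use Dickson polynomials [DPW], cyclotomic strongly regular graphs [Mo1], pure Gauss sums [Mo2], and recursion [Mo3].

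The strongest counting result I know for non-square orders is Muzychuk's [Mu]. For $q\equiv3\pmod4$, it gives at least $2^{q+1}/q^4$ skew Hadamard difference sets in $\mathbb F_q^3$ with non-isomorphic developments. His construction was generalized in [CF2].

**Switching.** A *switching system of size $N$* in $\mathbb F_q^l$ consists of a homogeneous Paley type set and a partition of $\mathrm{PG}(l-1,q)$ into $N$ nonempty classes, such that negating the sign function over any union of classes again gives a Paley type set.

Theorem 1.3 of [CF] provides such a system when $N\mid(q^l-1)/(q-1)$ and $2$ is a power of $p$ modulo $N$. Writing $v=q^l=p^n$, this forces $N\mid\gcd(2^n-1,p^n-1)$. Thus $N<2^n$, and for fixed $p$ one has $N=v^{o(1)}$ by [BCZ].

**The group.** If $v$ is not a square, then $G$ is known to be a $p$-group, of order $p^{2m+1}$ say. An old conjecture for skew Hadamard difference sets asserts that $G$ must be elementary abelian. It is listed as open in [EKLO, Problem 14], and it is extended to $p\equiv1\pmod4$ in [SL].

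If $G$ has exponent $p^s\ge p^2$, the known conditions are that its two largest invariants are equal [J, CM] and that $2s\le m+1$ [CXS]. See [SL] for $p\equiv1\pmod 4$. These settle orders up to $p^5$ and ranks up to 3. Salazar-Lazaro [SL] gives further necessary conditions for the groups $\mathbb Z_{p^2}^{2a+1}\times\mathbb Z_p$.

### New results

For $k\ge0$ put
$$T_k=2\binom{q}{(q-1)/2}^{(q^k-1)/(q-1)}\prod_{d=0}^{k-1}(q!)^{(k-1-d)q^d}.$$

**Theorem 1.** Let $q$ be an odd prime power, $m\ge1$ and $v=q^{2m+1}$. Then $\mathbb F_q^{2m+1}$ contains at least
$$T_m\prod_{k=0}^{m-1}T_k^2$$
homogeneous Paley type sets. For $m\ge2$ this number is at least $2^{q^m}$, and the developments fall into at least $2^{q^m-3(\log_2v)^3}$ isomorphism classes.

Take $q=p$ and $v=p^n$. For every odd $n\ge5$ the leading exponent is $\sqrt{v/p}\ge v^{2/5}$, in place of Muzychuk's $v^{1/3}$ for $3\mid n$. For $v=p^3$ the growth rate is the same as his.

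As an example, Theorem 1 gives $2^{39}3^{106}$ skew Hadamard difference sets in $\mathbb Z_3^9$. Since $|\mathrm{GL}_9(3)|<3^{81}$, they form more than $10^{23}$ equivalence classes. Muzychuk's family in this group has $4\binom{27}{14}<10^8$ members.

**Theorem 2.** For every odd prime power $q$ and $m\ge1$, the largest size $N$ of a switching system in $\mathbb F_q^{2m+1}$ satisfies
$$\frac{q^m+1}{2}+\frac{q^m-1}{q-1}+m\ \le\ N\ \le\ q^m+\frac{q^m-1}{q-1}.$$

So the switching property of [CF, Theorem 1.3] can be obtained, from a different starting set, with no arithmetic hypothesis and with a number of classes that is optimal within a factor of two.

**Theorem 3.** Let $G=\mathbb Z_{p^{\lambda_1}}\times\dots\times\mathbb Z_{p^{\lambda_r}}$, with $\lambda_1\ge\dots\ge\lambda_r\ge1$, have order $p^{2m+1}$ and contain a Paley type set. For every $1\le k\le r$ there are sets $I,J$ with $I\cup J=\{1,\dots,k\}$ and $I\cap J=\{k\}$ such that
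$$\sum_{i\in I}\lambda_i\le m+1\qquad\text{and}\qquad\sum_{j\in J}\lambda_j\le m+1.$$

The case $k=2$, together with $\lambda_1=\lambda_2$, is the bound of [CXS].

**Theorem 4.** Let $G$ be as in Theorem 3.

(a) For every $k$ we have $\lambda_k\le1+\lambda_{k+1}+\dots+\lambda_r$. Hence $\mathbb Z_p$ is a direct factor of $G$, and $2m+1\le 2^r-1$.

(b) If $G$ has exponent $p^2$, then $\mathbb Z_p^3$ is a direct factor of $G$.

(c) If $r\le5$, or if $|G|\le p^7$, then $G$ is elementary abelian.

Part (a) proves the conjecture for all homocyclic groups $\mathbb Z_{p^s}^r$, and leaves only finitely many types $(\lambda_i)$ in each rank. Part (b) excludes all the groups $\mathbb Z_{p^2}^{2a+1}\times\mathbb Z_p$ studied in [SL]. The full conjecture is not settled here. The smallest groups left open are $\mathbb Z_{p^2}^2\times\mathbb Z_p^5$ and $\mathbb Z_{p^2}^3\times\mathbb Z_p^3$.

**Sources of the ideas.** Lemma 5 is the divisibility criterion of [CXS] and [CF]. The trees in Section 3 are modelled on constructions of square order over chain rings [Da, LM]. A one-level version of their sign condition occurs in [Mu]. The alternation of free and zero coordinates in Section 4 comes from Turyn's product construction of conference matrices [T]. The bound on automorphism groups uses Babai's distinguishing-set argument [B].

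## 2. A divisibility criterion

Write $\hat f(\chi)=\sum_xf(x)\chi(x)$. A set is of Paley type exactly when its sign function has $\hat f(1)=0$ and $|\hat f(\chi)|^2=v$ for all $\chi\neq1$.

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. Put $\mathfrak g=\sum_t\eta(t)\psi(t)$, so that $|\mathfrak g|^2=q$. The characters of an $\mathbb F_q$-space are the maps $\psi\circ u$, where $u$ is a linear form. If $f$ is homogeneous, summing over each one-dimensional subspace gives
$$\hat f(\psi\circ u)=\mathfrak g\sum_{[x]}f(x)\,\eta(u(x)),\tag{1}$$
where $[x]$ runs over the projective points.

**Lemma 5.** Let $f$ be a homogeneous function on $\mathbb F_q^{2m+1}$ with $f(x)=\pm1$ for $x\ne0$. If every value of $\hat f$ lies in $q^m\mathfrak g\mathbb Z$, then $f$ is the sign function of a Paley type set.

*Proof.* By (1), $\hat f(1)=0$. For $u\ne0$ the sum in (1) has exactly $q^{2m}$ nonzero terms, each $\pm1$. It is therefore odd, and in particular nonzero. Hence $|\hat f(\chi)|^2\ge v$ for all $\chi\ne1$. Parseval's identity gives $\sum_\chi|\hat f(\chi)|^2=v(v-1)$, so equality holds for all $\chi\neq1$. ∎

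## 3. Trees of subspaces

Fix $k\ge0$. Write vectors of $\mathbb F_q^{2k}$ as pairs $(y,z)$, with the coordinates ordered $y_1,z_1,\dots,y_k,z_k$. Let $\Omega_k$ consist of $0$ and the vectors whose first nonzero coordinate is one of the $y_i$. We construct many signed sums of $k$-dimensional subspaces that equal $\pm1$ on $\Omega_k$ and vanish elsewhere.

Consider words over $\mathbb F_q$ of length at most $k$. Write $a|d$ for the prefix of length $d$ of a word $a$. Choose the following data.

* For each word $w$ of length $d<k$, permutations $\pi_{w,1},\dots,\pi_{w,k-d}$ of $\mathbb F_q$, with $\pi_{w,1}$ the identity.
* For each word $w$, a sign $\varepsilon(w)=\pm1$, subject to
$$\varepsilon(w)=\sum_{c\in\mathbb F_q}\varepsilon(wc)\qquad\text{whenever }|w|<k.\tag{2}$$

Given $\varepsilon(w)$, equation (2) has $\binom q{(q-1)/2}$ solutions. So there are exactly $T_k$ choices of data.

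For a word $a=a_1\cdots a_k$, define a lower triangular $k\times k$ matrix $M(a)$ by
$$M_{j+d,\,j}(a)=\pi_{a|d,\,j}(a_{d+1})\qquad(0\le d<k,\ 1\le j\le k-d).$$
The entry $M_{ij}(a)$ depends only on $a|(i-j+1)$, and $M_{i1}(a)=a_i$. Put
$$L_a=\{(y,z):z=M(a)y\},\qquad \tau=\sum_{|a|=k}\varepsilon(a)\,1_{L_a}.$$
Each $L_a$ is a subspace of dimension $k$.

We attach a *cell* $C_w$ to each word $w$. For the empty word, $C_\emptyset=\{0\}$. If $|w|=e\ge1$, put $j=k-e+1$, extend $w$ to a word $a$ of length $k$, and set
$$C_w=\{(y,z)\in L_a:\ y_1=\dots=y_{j-1}=0,\ y_j\ne0\}.$$
This involves only columns $j,\dots,k$ of $M(a)$. These columns depend only on $w$, so $C_w$ is well defined. By construction,
$$L_a=C_{a|0}\sqcup C_{a|1}\sqcup\dots\sqcup C_{a|k}.\tag{3}$$

**Lemma 6.** The cells partition $\Omega_k$. The function $\tau$ equals $\varepsilon(w)$ on $C_w$ and vanishes outside $\Omega_k$. Different data give different functions $\tau$.

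*Proof.* Let $1\le e\le k$ and $j=k-e+1$. Since $M(a)$ is lower triangular, every vector in a cell $C_w$ with $|w|=e$ has first nonzero coordinate $y_j$.

Conversely, let $(y,z)$ have first nonzero coordinate $y_j$. It lies in $C_{a_1\cdots a_e}$ exactly when
$$z_{j+d}=\pi_{a|d,\,j}(a_{d+1})\,y_j+\sum_{i=j+1}^{j+d}M_{j+d,\,i}(a)\,y_i\qquad(0\le d<e).$$
The last sum depends only on $a|d$, and $y_j\ne0$. So these equations determine $a_1,\dots,a_e$ successively and uniquely. Thus the cells partition $\Omega_k$.

By (3), $\tau$ vanishes outside $\Omega_k$, and its value on $C_w$ is the sum of $\varepsilon(a)$ over the extensions $a$ of $w$ of length $k$. By (2), this sum is $\varepsilon(w)$.

It remains to recover the data from $\tau$. At $y=(1,0,\dots,0)$ and $z=a$, the value of $\tau$ is $\varepsilon(a)$. With (2), this determines all the signs.

We recover the matrices row by row. Suppose that rows $1,\dots,i-1$ of every $M(a)$ are known. Fix a word $w$ of length $i-1$ and a vector $y$ with $y_1=1$. For $a$ extending $w$, the first $i-1$ entries $z_1,\dots,z_{i-1}$ of $M(a)y$ are known and do not depend on the extension. The element
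$$b=\sum_{j=2}^iM_{ij}(a)y_j$$
is also independent of the extension.

For each $s$, the $s$-th entry of $M(a)y$ is $a_s$ plus a function of $a|(s-1)$. Hence (2) gives, for every $z_i\in\mathbb F_q$,
$$\sum_{z_{i+1},\dots,z_k}\tau(y,z)=\varepsilon(wc),\qquad\text{where }c=z_i-b.$$
The function $c\mapsto\varepsilon(wc)$ has no nonzero period, because its sum $\pm1$ is not divisible by $p$. So $\tau$ determines $b$. Varying $y$ and $w$ determines row $i$ of every $M(a)$. Finally, the matrices determine the permutations. ∎

## 4. Proofs of Theorems 1 and 2

### The construction

Let $l=2m+1$ and $V=\mathbb F_q^l$. For $x\ne0$, list the indices of the nonzero coordinates of $x$ in increasing order. Take the longest initial segment of this list whose members all have the same parity, and let $j(x)$ be its last member. The sets $P_j=\{x:j(x)=j\}$, for $1\le j\le l$, partition $V\setminus\{0\}$.

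Put $k_j=\lfloor(l-j)/2\rfloor$. Then $x\in P_j$ if and only if

1. $x_j\ne0$;
2. $x_i=0$ for all $i<j$ with $i\not\equiv j\pmod2$;
3. $(x_{j+1},\dots,x_{j+2k_j})\in\Omega_{k_j}$.

Indeed, condition 3 says that the first nonzero coordinate after $x_j$, if there is one, has index of parity opposite to $j$. The coordinate $x_l$ is omitted from condition 3 for $j<l$ only when $l-j$ is odd, and then it is unrestricted.

For each $j$, independently choose a function $\tau_j$ from Section 3 with $k=k_j$. Define $f(0)=0$ and
$$f(x)=\eta(x_j)\,\tau_j(x_{j+1},\dots,x_{j+2k_j})\qquad(x\in P_j).\tag{4}$$
By Lemma 6, $f(x)=\pm1$ for $x\ne0$. The sets $P_j$ and the functions $\tau_j$ are invariant under nonzero scalars, so $f$ is homogeneous.

Let $\varepsilon_j$ and $L_{j,a}$ be the signs and subspaces that define $\tau_j$. Let $W_{j,a}\le V$ be the subspace defined by condition 2 together with $(x_{j+1},\dots,x_{j+2k_j})\in L_{j,a}$. Its codimension is $\lfloor j/2\rfloor+k_j=m$. Put $\phi_{j,a}(x)=\eta(x_j)1_{W_{j,a}}(x)$. Then (4) becomes
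$$f=\sum_{j=1}^l\ \sum_{|a|=k_j}\varepsilon_j(a)\,\phi_{j,a}.\tag{5}$$

We have $W_{j,a}=K\oplus\mathbb F_qe_j$, where $e_j$ is the $j$-th unit vector and $K=W_{j,a}\cap\{x_j=0\}$ has dimension $m$. Hence
$$\hat\phi_{j,a}(\psi\circ u)=\mathfrak g\,\eta(u(e_j))\sum_{x\in K}\psi(u(x))\ \in\ q^m\mathfrak g\mathbb Z.\tag{6}$$
By (5), (6) and Lemma 5, the set $\{x:f(x)=1\}$ is a homogeneous Paley type set.

### Proof of Theorem 1

By (4), $f$ determines every $\tau_j$. The sequence $k_1,\dots,k_l$ is
$$m,\ m-1,\ m-1,\ \dots,\ 0,\ 0.$$
Lemma 6 therefore shows that the construction gives exactly $T_m\prod_{k<m}T_k^2$ distinct sets.

Put $B=\binom q{(q-1)/2}$. The standard estimates $B\ge2^{q-1}/\sqrt q$ and $q!\ge q^{q/2}$ give $B^q\,q!\ge2^{q^2-q}$. Also $B\ge2^{(q-1)/2}$, so $B^3\ge2^q$. For $m\ge2$ it follows that
$$T_mT_{m-1}^2\ \ge\ \big(B^{q+3}\,q!\big)^{q^{m-2}}\ \ge\ 2^{q^m}.$$

It remains to bound the size of an isomorphism class. Let $D\subset V$ be a Paley type set, let $\Gamma$ be the automorphism group of its development, and put $L=\log_2v$.

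The parameters of $D$ give $|D\cap(D+x)|\le(v-1)/4$ for $x\ne0$. So, for any two points, at least $(v-1)/2\ge v/3$ of the $v$ blocks contain exactly one of them. Choose $b=\lceil4L\rceil$ blocks independently at random. The probability that some pair of points is separated by none of them is at most $\binom v2(2/3)^b<1$. Thus some $b$ blocks separate all pairs of points. An automorphism is determined by the images of these blocks, so $|\Gamma|\le v^b$.

Now let $\varphi$ be an isomorphism from the development of a set $D'\subset V$ to that of $D$. After composing with a translation, we may assume $\varphi(0)=0$. Conjugating translations by $\varphi$ gives a homomorphism $\rho:V\to\Gamma$ with $\rho(x)(0)=\varphi(x)$. So $\rho$ determines $\varphi$, and $D'$ is determined by $\rho$ and the block $\varphi(D')$.

The group $V$ has $n=\log_pv\le2L/3$ generators, and $L\ge3$. Hence there are at most $v^{bn+1}\le2^{3L^3}$ possibilities for $D'$. Dividing $2^{q^m}$ by this bound completes the proof. ∎

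### Proof of Theorem 2

*Lower bound.* Choose $\sigma:\mathbb F_q\to\{\pm1\}$ with $\sigma(0)=1$ and $\sigma(-c)=-\sigma(c)$ for $c\ne0$. In every tree, use arbitrary permutations and the signs $\varepsilon(a_1\cdots a_d)=\prod_i\sigma(a_i)$. These signs satisfy (2).

Every nonzero word of length $k$ has a unique form $wc0\cdots0$ with $c\ne0$. Pair it with $w(-c)0\cdots0$, which has the opposite sign. This writes $\tau$ as a sum of $(q^k+1)/2$ terms: the term $1_{L_{0\cdots0}}$, and one term
$$\pm\big(1_{L_{wc0\cdots0}}-1_{L_{w(-c)0\cdots0}}\big)$$
for each pair.

By (3), the support of the first term is the union of the cells whose words have no nonzero letter. The support of the displayed term is the union of the cells whose words consist of $wc$ or $w(-c)$ followed by any number of zeros. These supports are nonempty and partition $\Omega_k$.

Group the terms of (5) in the same way. We obtain $f=f_1+\dots+f_N$, where the $f_i$ are nonzero homogeneous functions whose supports partition $V\setminus\{0\}$. By (6), every $\hat f_i$ takes values in $q^m\mathfrak g\mathbb Z$. So Lemma 5 applies to every sum $\pm f_1\pm\dots\pm f_N$. This is a switching system of size
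$$N=\sum_{j=1}^l\frac{q^{k_j}+1}2=\frac{q^m+1}2+\frac{q^m-1}{q-1}+m.$$

*Upper bound.* Let $C$ be a class of any switching system with sign function $f$. Let $f'$ be obtained by negating $f$ over $C$, and put $\phi=(f-f')/2$.

For $f$ and $f'$, the integer sums in (1) are $0$ or $\pm q^m$. Since $q$ is odd, the corresponding sums for $\phi$ are divisible by $q^m$. At least one of them is nonzero, because $\phi\ne0$, and each has absolute value at most $|C|$. Therefore $|C|\ge q^m$, and
$$N\le\left\lfloor\frac{1+q+\dots+q^{2m}}{q^m}\right\rfloor=q^m+\frac{q^m-1}{q-1}.\qquad∎$$

## 5. Proofs of Theorems 3 and 4

In this section $G$ is as in Theorem 3, and $f$ is the sign function of a Paley type set in $G$. The symbols $\eta,\psi,\mathfrak g$ refer to $\mathbb F_p$, and $h=(p-1)/2$. For $H\le G$, write $f_H$ for the restriction of $f$ to $H$, and put $H[p]=\{x\in H:px=0\}$. We also write $[i]=\{1,\dots,i\}$.

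We recall the standard multiplier argument. For $\chi\ne1$, the number $\hat f(\chi)$ is real if $p\equiv1\pmod4$ and purely imaginary otherwise. The same is true of $\mathfrak g$, so
$$\hat f(\chi)=\pm p^m\mathfrak g.$$
Galois conjugation gives $\hat f(\chi^t)=\eta(t)\hat f(\chi)$ for $p\nmid t$. By Fourier inversion,
$$f(tx)=\eta(t)f(x)\qquad(p\nmid t).\tag{7}$$
Also, for every character $\theta$ of a subgroup $H$, orthogonality gives
$$\hat f_H(\theta)=\frac{|H|}{|G|}\sum_{\chi|_H=\theta}\hat f(\chi).\tag{8}$$

**Lemma 7.** Let $H\le G$ have order at least $p^{m+2}$, and put $A=H[p]$. Then every value of $\hat f_A$ lies in $p\,\mathfrak g\mathbb Z$. Consequently, for every linear form $\ell$ on $A$,
$$\sum_{x\in A}f(x)\ell(x)^h=0\quad\text{in }\mathbb F_p.$$

*Proof.* Extend a given character of $A$ to a character $\theta$ of $H$. By (8), $\hat f_H(\theta)\in p\,\mathfrak g\mathbb Z$.

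Partition $H\setminus A$ according to the cyclic subgroup that an element generates. If $x$ has order $p^j$ with $j\ge2$, then by (7) the generators of $\langle x\rangle$ contribute
$$f(x)\sum_{t\bmod p^j}\eta(t)\theta(x)^t$$
to $\hat f_H(\theta)$. Since $\eta(t)$ depends only on $t$ modulo $p$, this contribution vanishes unless $\theta(x)^p=1$. In that case it is $0$ or $\pm p^{j-1}\mathfrak g$. Subtracting all these contributions proves the first assertion.

The second follows from (1), because $\eta(t)=t^h$ in $\mathbb F_p$. ∎

The next lemma produces two subspaces on which such a sum does not vanish, and controls their position relative to a flag.

**Lemma 8.** Let $g:\mathbb F_p^k\to\mathbb F_p$ satisfy $g(tx)=t^hg(x)$ and $\sum_xg(x)^2\ne0$. Let $W_i$ be the span of the first $i$ unit vectors. Call a subspace $A$ *active* if $\sum_{x\in A}g(x)\ell(x)^h\ne0$ for some linear form $\ell$.

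Then there are sets $I,J$ with $I\cup J=[k]$ and $I\cap J=\{k\}$, and active subspaces $A,A'$, such that for all $i\le k$,
$$\dim(A\cap W_i)\ge|I\cap[i]|,\qquad\dim(A'\cap W_i)\ge|J\cap[i]|.$$

*Proof.* For $e\in\{0,\dots,p-1\}^k$, put
$$\mu(e)=\sum_xg(x)\,x_1^{e_1}\cdots x_k^{e_k}.$$
Replacing $x$ by $tx$ shows that $\mu(e)\ne0$ implies $\sum_ie_i\equiv h\pmod{p-1}$. Expand the right side of
$$0\ne\sum_xg(x)^2=\sum_{x,y}g(x)g(y)\prod_{i=1}^k\big(1-(x_i-y_i)^{p-1}\big).$$
We find $e,e'$ with $\mu(e)\mu(e')\ne0$ and $e_i+e_i'\le p-1$ for all $i$. By symmetry we may assume $e_k<p-1$.

For $0\le i\le k$, put
$$c_i=\left\lceil\frac{e_1+\dots+e_i-h}{p-1}\right\rceil,$$
and define $c_i'$ from $e'$ in the same way. The two fractions inside the ceilings have sum at most $i-1$, and both are integers when $i=k$. Hence
$$c_i+c_i'\le i\quad(i<k),\qquad c_k+c_k'\le k-1.\tag{9}$$
Moreover $c_0=0$ and $c_i-c_{i-1}\in\{0,1\}$. Since the fraction for $i=k$ is an integer and $e_k<p-1$, we have $c_k=c_{k-1}$.

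Write $x_1^{e_1}\cdots x_k^{e_k}$ as a string of variables in nondecreasing order of index. Cut it into block $0$, of length $h$, followed by blocks $1,\dots,c_k$, each of length $p-1$. If $j>c_i$, then block $j$ contains none of $x_1,\dots,x_i$.

For $d\le p-1$, the identity
$$d!\,y_1\cdots y_d=\sum_{S\subseteq[d]}(-1)^{d-|S|}\Big(\sum_{s\in S}y_s\Big)^d$$
expresses a block of length $d$ as a linear combination of $d$-th powers of linear forms in its variables. Since $\mu(e)\neq0$, there are linear forms $\ell_j$, each in the variables of block $j$, such that
$$\sum_xg(x)\,\ell_0(x)^h\prod_{j=1}^{c_k}\ell_j(x)^{p-1}\ne0.$$

Substitute $\ell_j^{p-1}=1-1_{\ker\ell_j}$ and expand. For some $S\subseteq[c_k]$, the subspace $A=\bigcap_{j\in S}\ker\ell_j$ is active. The forms $\ell_j$ with $j>c_i$ vanish on $W_i$, so $\dim(A\cap W_i)\ge i-c_i$. In the same way, $e'$ gives an active subspace $A'$ with $\dim(A'\cap W_i)\ge i-c_i'$.

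Take
$$I=\{i\in[k]:c_i=c_{i-1}\},\qquad J=([k]\setminus I)\cup\{k\}.$$
Then $k\in I$ and $|I\cap[i]|=i-c_i$. Also $|J\cap[i]|=c_i$ for $i<k$, and $|J|=c_k+1$. The required inequalities now follow from (9). ∎

### Proof of Theorem 3

Let $\gamma_1,\dots,\gamma_r$ generate the given cyclic factors of $G$. Let $W_i\le G[p]$ be spanned by the elements $p^{\lambda_j-1}\gamma_j$ with $j\le i$. Note that $W_i\subseteq p^{\lambda_i-1}G$.

Let $g$ be the restriction of $f$ to $W_k$, reduced modulo $p$. By (7), $g(tx)=t^hg(x)$. Also $\sum_x g(x)^2=p^k-1\ne0$ in $\mathbb F_p$. Take $I,J,A,A'$ from Lemma 8.

The dimension inequalities allow us to choose linearly independent vectors $a_i\in A\cap W_i$ for $i\in I$, in increasing order of $i$. Extend them to a basis of $A$, and write $a_i=p^{\lambda_i-1}b_i$ with $b_i\in G$.

Let $H$ be generated by the $b_i$ and the remaining basis vectors. The cyclic groups generated by these elements have independent subgroups of order $p$, so their sum is direct. Therefore
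$$H[p]=A\qquad\text{and}\qquad\log_p|H|\ge\sum_{i\in I}\lambda_i.$$
Since $A$ is active, Lemma 7 gives $|H|\le p^{m+1}$. The same argument applies to $J$ and $A'$. ∎

### Proof of Theorem 4

**(a)** Adding the two inequalities of Theorem 3 gives
$$\lambda_1+\dots+\lambda_k+\lambda_k\le2m+2=1+\lambda_1+\dots+\lambda_r.$$
This is the stated inequality. For $k=r$ it gives $\lambda_r=1$. Downward induction on $k$ gives $\lambda_k+\dots+\lambda_r\le2^{r-k+1}-1$.

**(b)** One of $I,J$ has at least $\lfloor k/2\rfloor+1$ elements. Hence
$$\lambda_{\lceil k/2\rceil}+\dots+\lambda_k\le m+1\qquad(1\le k\le r).\tag{10}$$
Let $G=\mathbb Z_{p^2}^a\times\mathbb Z_p^b$ with $a\ge1$. Then $b$ is odd. If $b=1$, then $m=a$. Apply (10) with $k$ the even member of $\{a,a+1\}$. Its left side is $a+2$, a contradiction. So $b\ge3$.

**(c)** Suppose that $s=\lambda_1\ge2$, and let $d$ be the number of indices $i$ with $\lambda_i=s$. Put
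$$K=\{x\in G:p^{s-1}x=0\},\qquad U=p^{s-1}G\le K.$$
Then $[G:K]=|U|=p^d$.

*Step 1: a lower bound on character sums.* Let $\theta$ be a character of $K$ that is nontrivial on $U$. The map $\chi\mapsto\chi^{1+p^{s-1}}$ permutes the $p^d$ extensions of $\theta$ to $G$ in orbits of size $p$, and $\hat f$ is constant on each orbit. The number of orbits is odd. By (8), $\hat f_K(\theta)$ is therefore an odd multiple of $p^{m+1-d}\mathfrak g$. Thus
$$|\hat f_K(\theta)|^2\ge p^{2m+3-2d}.\tag{11}$$

If $d=1$, summing (11) over the $(1-1/p)|K|$ such characters gives at least $(p-1)|K|^2$. This exceeds the total $|K|(|K|-1)$ given by Parseval's identity. We recover the known fact that $\lambda_1=\lambda_2$. In particular, $|G|\le p^7$ implies $r\le5$, so it suffices to treat $r\le5$.

*Step 2: reduction to one group.* Put $R=\lambda_3+\dots+\lambda_r$, so that $m+1=s+(R+1)/2$. Inequality (10) with $k=2$ gives $R\ge2s-1>s$, and hence $r\ge4$. With $k=4$ it gives
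$$2(\lambda_3+\lambda_4)\le R+1.$$
Since $r\le5$ and $\lambda_r=1$, we also have $R\le\lambda_3+\lambda_4+1$. These inequalities force $\lambda_3=\lambda_4=1$, $R=3$ and $s=2$. Therefore
$$G=\mathbb Z_{p^2}^2\times\mathbb Z_p^3,\qquad m=3,\qquad K\cong\mathbb F_p^5,\qquad U\cong\mathbb F_p^2.$$

*Step 3: exclusion of this group.* There are $p^2+p+1$ three-dimensional subspaces $A$ with $U<A<K$. Each has the form $U\oplus\langle y\rangle$, and so equals $H[p]$ for the subgroup $H=\langle\gamma_1,\gamma_2\rangle\oplus\langle y\rangle$ of order $p^5=p^{m+2}$. By Lemmas 7 and 5, $f_A$ is the sign function of a Paley type set in $A$.

Fix a nontrivial character $\theta$ of $U$. For $U\le W\le K$, let $E(W)$ be the average of $|\hat f_W(\chi)|^2$ over the characters $\chi$ of $W$ that extend $\theta$. By orthogonality,
$$E(W)=\sum_{y+U\in W/U}\Big|\sum_{u\in U}f(y+u)\theta(u)\Big|^2.$$
We have $E(A)=p^3$ for each of the subspaces $A$, and $E(K)\ge p^5$ by (11). Every coset of $U$ in $K$, other than $U$ itself, lies in exactly one $A$. Hence
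$$p^5\le E(K)=(p^2+p+1)p^3-(p^2+p)E(U).$$
It follows that $|\hat f_U(\theta)|^2=E(U)\le p^2$ for every nontrivial $\theta$.

Since $\hat f_U(1)=0$, Parseval's identity says that these $p^2-1$ numbers have sum $p^2(p^2-1)$. So each of them equals $p^2$. But by (1), $|\hat f_U(\theta)|^2$ is $p$ times the square of an integer, which cannot equal $p^2$. This contradiction completes the proof. ∎
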